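\documentclass[11pt]{article}
\usepackage{mathtools,mathrsfs,amsmath,amssymb,amsthm}
\usepackage[height=9.6in,width=5.95in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the ergodicity of the Airy line ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
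We give an elementary proof of the theorem of Corwin and Sun that the Airy line ensemble is ergodic under horizontal shifts. A variance estimate shows that conditioning on an invariant event leaves the correlation functions unchanged, so the conditioned ensemble is again the Airy line ensemble. The same estimate yields extremality and strong mixing.
\begin{flushleft}
\textbf{Keywords:} Airy line ensemble, ergodicity, strong mixing, correlation functions
\end{flushleft}
\end{abstract}

\section{Introduction}

The \emph{Airy line ensemble} is a random sequence of ordered curves which arises at the spectral edge of Dyson's Brownian motion and in many models of random growth. Pr\"ahofer and Spohn \cite{PS} obtained its finite dimensional distributions from the polynuclear growth model and showed that its top curve, the \emph{Airy$_2$ process}, is mixing. Corwin and Hammond \cite{CH} constructed the ensemble as a family of continuous curves.

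Corwin and Sun \cite{CS} proved that the whole ensemble is ergodic, by means of trace norm estimates for Fredholm determinants. In this paper we derive their theorem from a pointwise bound on the correlation kernel and the Cauchy--Schwarz inequality.

\subsection{The Airy line ensemble and its correlation functions}

Let $\Omega$ be the set of sequences $\omega=(\omega_1\ge\omega_2\ge\cdots)$ of continuous functions from $\R$ to $\R$. Let $\cC$ be the $\sigma$-algebra generated by the coordinates $\omega_i(t)$, which is also the Borel $\sigma$-algebra for locally uniform convergence. The horizontal shifts are given by $(\theta_T\omega)_i(t)=\omega_i(t+T)$.

\begin{definition}\label{def:count}
A \emph{window} is a set $W=\{t\}\times I$, where $t\in\R$ and $I$ is a bounded interval. We write $N_W=\#\{i:\omega_i(t)\in I\}$. The \emph{tuple count} of a list of windows $W_j=\{t_j\}\times I_j$, $1\le j\le k$, with repetitions allowed, is
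\[
F=\#\big\{(i_1,\dots,i_k)\in\N^k:\ \omega_{i_j}(t_j)\in I_j\text{ for all }j,\text{ and the pairs }(i_j,t_j)\text{ are distinct}\big\}.
\]
\end{definition}

\begin{definition}\label{def:airy}
A random element $\A$ of $\Omega$ is an \emph{Airy line ensemble} if it is determinantal with the extended Airy kernel
\begin{equation}\label{eq:kernel}
K(s,x;t,y)=
\begin{dcases}
\int_0^{\infty} e^{-\lambda(s-t)}\Ai(x+\lambda)\Ai(y+\lambda)\,d\lambda & \text{if } s\ge t,\\
-\int_{-\infty}^{0} e^{-\lambda(s-t)}\Ai(x+\lambda)\Ai(y+\lambda)\,d\lambda & \text{if } s<t.
\end{dcases}
\end{equation}
Written out, this means that every tuple count satisfies
\begin{equation}\label{eq:def}
\E[F]=\int_{I_1\times\dots\times I_k}\det\big[K(t_i,x_i;t_j,x_j)\big]_{i,j=1}^k\,dx .
\end{equation}
\end{definition}

By \cite[Theorem 3.1]{CH}, such an ensemble exists. We denote its law by $\P$. The same theorem states that the curves $2^{-1/2}(\A_i(t)-t^2)$ have the \emph{Brownian Gibbs property}: on a bounded time interval, and given everything else, finitely many consecutive curves are independent Brownian bridges conditioned to avoid each other and their neighbors. This property is needed only to state Theorem \ref{thm:extremal}.

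\subsection{Main result and earlier work}

We prove the following theorem of \cite{CS}.

\begin{theorem}\label{thm:main}
If $A\in\cC$ satisfies $\theta_TA=A$ for every $T\in\R$, then $\P[A]\in\{0,1\}$. That is, horizontal shifts act ergodically on the Airy line ensemble.
\end{theorem}

We also recover the two companion results of \cite{CS}. Let $\mathscr G_\Theta$ be the convex set of laws of Brownian Gibbs line ensembles $\cL$ for which the law of $(2^{1/2}\cL_i(t)+t^2)_{i,t}$ is shift-invariant.

\begin{theorem}\label{thm:extremal}
For every $c\in\R$, the law of $\cL^c_i(t)=2^{-1/2}(\A_i(t)-t^2)+c$ is an extreme point of $\mathscr G_\Theta$.
\end{theorem}

\begin{theorem}\label{thm:mixing}
For all $A,B\in\cC$, we have $\P[\theta_TA\cap B]\to\P[A]\,\P[B]$ as $T\to\infty$.
\end{theorem}

These results were motivated by \cite[Conjecture 3.2]{CH}, which asserts that the laws of the $\cL^c$ are exactly the extreme points of $\mathscr G_\Theta$. Aggarwal and Huang \cite{AH} have since proved the conjecture. Dimitrov \cite{D} has proved extremality among all Brownian Gibbs line ensembles, for the larger family of Airy wanderer ensembles. Both works go well beyond Theorem \ref{thm:main} and require much longer arguments. We use neither.

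The ingredients of our proof are classical. The vanishing of the off-diagonal blocks of the kernel is the mechanism in \cite{CS}. At the level of correlation functions, it underlies Soshnikov's theorem that translation invariant determinantal point fields are mixing \cite[Theorem 7]{S}. See \cite{P} for a quantitative form and \cite[Lemma 5.1]{FGHZ} for a recent use. The principle that decay of correlations forces extremality is standard in statistical mechanics \cite{Ru}. Uniqueness of a point process with given correlation functions goes back to Lenard \cite{L}, and Heinrich \cite{H} has shown its importance for deducing ergodicity from such decay.

\subsection{Ergodicity from uniqueness}

We need two lemmas, both proved in Section \ref{sec:counts}. The first says only that Definition \ref{def:airy} is unambiguous. It is well known, and we prove it to keep the paper self-contained.

\begin{lemma}\label{lem:unique}
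At most one probability measure on $(\Omega,\cC)$ satisfies \eqref{eq:def} for all tuple counts.
\end{lemma}

Note that $F\circ\theta_T$ is the tuple count of the windows $\{t_j+T\}\times I_j$, and that $K$ depends on $s$ and $t$ only through $s-t$. Lemma \ref{lem:unique} therefore shows that $\P$ is shift-invariant.

\begin{lemma}\label{lem:cov}
Every tuple count $F$ lies in $L^2(\P)$, and $\Cov(F,F\circ\theta_T)\to0$ as $T\to\infty$.
\end{lemma}

\begin{proposition}\label{prop:dom}
Let $\mu$ be a shift-invariant probability measure on $(\Omega,\cC)$ such that $\mu\le C\,\P$ for some constant $C$. Then $\mu=\P$.
\end{proposition}

\begin{proof}[Proof based on Lemmas \ref{lem:unique} and \ref{lem:cov}]
Let $F$ be a tuple count and put $F_n=\frac1n\sum_{j=1}^nF\circ\theta_j$. Shift-invariance gives $\E_\mu[F_n]=\E_\mu[F]$ and $\E[F_n]=\E[F]$. Hence, by Cauchy--Schwarz,
\[
\big(\E_\mu[F]-\E[F]\big)^2\le\E_\mu\big[(F_n-\E[F])^2\big]\le C\Var(F_n)\le\frac{2C}{n}\sum_{j=0}^{n-1}\big|\Cov(F,F\circ\theta_j)\big| .
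\]
The right side tends to $0$ by Lemma \ref{lem:cov}. So $\mu$ satisfies \eqref{eq:def}, and $\mu=\P$ by Lemma \ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $\P[A]>0$. The measure $\mu=\P[\,\cdot\mid A]$ is shift-invariant and at most $\P/\P[A]$. By Proposition \ref{prop:dom}, $\P[A]=\mu(A)=1$.
\end{proof}

\subsection{Comparison of strategies and outline}

The usual route to ergodicity shows that \emph{probabilities} of distant local events factorize, and then approximates general events by local ones. Such a probability involves correlation functions of all orders at once. In \cite{CS} they are controlled through Fredholm determinants and Hilbert--Schmidt bounds for the semigroup of the Airy Hamiltonian, and the probabilities are then extracted by complex analysis in several variables. In \cite{P} one sums a series over all orders.

The proof above has no such passage from moments to probabilities in a limit. We take the limit for one tuple count at a time, with no uniformity in its order, and obtain an exact identity: the conditioned ensemble satisfies Definition \ref{def:airy}. Apart from the fact that this definition is unambiguous, all that has to be checked is Lemma \ref{lem:cov}, which concerns one finite determinant.

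Section \ref{sec:counts} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:more} proves Theorems \ref{thm:extremal} and \ref{thm:mixing} without further estimates.

\section{Moments of the tuple counts}\label{sec:counts}

\subsection{A pointwise bound on the kernel}

We use two facts about the Airy function: $\kappa=\sup_{\R}\Ai^2$ is finite, and $\Ai$ is square integrable on every half-line $[a,\infty)$. Both cases of \eqref{eq:kernel} give
\begin{equation}\label{eq:decay}
|K(s,x;t,y)|\le\kappa\int_0^\infty e^{-\lambda|s-t|}\,d\lambda=\frac{\kappa}{|s-t|}\qquad(s\ne t).
\end{equation}
For $x,y\ge a$, Cauchy--Schwarz gives $|K(t,x;t,y)|\le\int_a^\infty\Ai^2$. Thus $K$ is bounded when $(s,x)$ and $(t,y)$ range over finitely many fixed windows.

\subsection{Proof of Lemma \ref{lem:unique}}

Consider any probability measure satisfying \eqref{eq:def}. Let $W=\{t\}\times I$ be a window and let $M$ bound $|K|$ on $W\times W$. The tuple count of $k$ copies of $W$ is $k!\binom{N_W}{k}$, and the determinant in \eqref{eq:def} is a sum of $k!$ terms of size at most $M^k$. Hence $N_W$ is almost surely finite, and for small $\eps>0$,
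\begin{equation}\label{eq:exp}
\E\big[(1+\eps)^{N_W}\big]=\sum_{k\ge0}\eps^k\,\E\binom{N_W}{k}\le\sum_{k\ge0}\big(\eps M|I|\big)^k<\infty .
\end{equation}

Let $W_1,\dots,W_r$ be disjoint windows. Listing each $W_j$ exactly $k_j$ times gives the tuple count $\prod_jk_j!\binom{N_{W_j}}{k_j}$. These products span the polynomials in $N_{W_1},\dots,N_{W_r}$, so \eqref{eq:def} fixes all mixed moments of these variables. A random vector $X$ with $\E[e^{\delta|X_j|}]<\infty$ for some $\delta>0$ and all $j$ is determined in law by its mixed moments (apply \cite[Theorem 30.1]{B} to each linear combination of the coordinates). So by \eqref{eq:exp} the law of $(N_{W_1},\dots,N_{W_r})$ is determined.

Finitely many arbitrary windows can be cut into finitely many disjoint ones. The measure is therefore determined on the $\sigma$-algebra generated by all the $N_W$. This $\sigma$-algebra is $\cC$, because the ordering of the curves gives
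\[
\{\omega_i(t)>x\}=\bigcup_{n\ge1}\big\{N_{\{t\}\times(x,x+n)}\ge i\big\}.
\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:cov}}

Let $F$ be the tuple count of the windows $W_j=\{t_j\}\times I_j$, $1\le j\le k$. Since $0\le F\le\prod_jN_{W_j}$, \eqref{eq:exp} shows that $F\in L^2(\P)$.

Put $D=I_1\times\dots\times I_k$ and $\tau=\max_{i,j}|t_i-t_j|$. For $T>\tau$, no time $t_i$ equals a time $t_j+T$. So $F\cdot(F\circ\theta_T)$ is the tuple count of the $k$ windows together with their $k$ translates, and \eqref{eq:def} gives
\[
\E\big[F\cdot(F\circ\theta_T)\big]=\int_{D\times D}\det
\begin{pmatrix}
[K(t_i,x_i;t_j,x_j)] & [K(t_i,x_i;t_j+T,y_j)]\\[3pt]
[K(t_i+T,y_i;t_j,x_j)] & [K(t_i,y_i;t_j,y_j)]
\end{pmatrix}dx\,dy ,
\]
where each block is $k\times k$. The diagonal blocks are bounded and do not depend on $T$. By \eqref{eq:decay}, every other entry has size at most $\kappa/(T-\tau)$. Thus the integrand converges, uniformly on the bounded set $D\times D$, to the product of the determinants of the diagonal blocks. By \eqref{eq:def} this product has integral $\E[F]^2=\E[F]\,\E[F\circ\theta_T]$. \qed

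\section{Extremality and strong mixing}\label{sec:more}

\subsection{Proof of Theorem \ref{thm:extremal}}

Adding a constant preserves the Brownian Gibbs property, so the law of $\cL^c$ lies in $\mathscr G_\Theta$. Suppose it equals $\alpha\nu_1+(1-\alpha)\nu_2$ with $\nu_1,\nu_2\in\mathscr G_\Theta$ and $0<\alpha<1$. The invertible change of variables $\cL_i(t)\mapsto2^{1/2}(\cL_i(t)-c)+t^2$ turns this identity into $\P=\alpha\mu_1+(1-\alpha)\mu_2$, with $\mu_1$ and $\mu_2$ shift-invariant. Since $\mu_1\le\P/\alpha$ and $\mu_2\le\P/(1-\alpha)$, Proposition \ref{prop:dom} gives $\mu_1=\mu_2=\P$. Hence $\nu_1=\nu_2$. \qed

\subsection{Proof of Theorem \ref{thm:mixing}}

We replace the averaging in Proposition \ref{prop:dom} by a Hilbert space argument of R\'enyi \cite{Re}. Fix a tuple count $F$. Since $\|F\circ\theta_T\|_2$ does not depend on $T$,
\[
V=\big\{G\in L^2(\P):\ \Cov(F\circ\theta_T,G)\to0\text{ as }T\to\infty\big\}
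\]
is a closed subspace. By Lemma \ref{lem:cov} it contains $F\circ\theta_s-\E[F]$ for every $s$. If $G$ is orthogonal to $V$, then $\Cov(F\circ\theta_s,G)=0$ for every $s$, so $G\in V$ and $G=0$. Thus $V=L^2(\P)$, and taking $G=\1_A$ gives
\begin{equation}\label{eq:half}
\E[F\,\1_{\theta_TA}]=\E[(F\circ\theta_T)\,\1_A]\longrightarrow\E[F]\,\P[A].
\end{equation}

We may assume $\P[A]>0$. The densities $\1_{\theta_TA}/\P[A]$ are bounded in $L^2(\P)$. So every sequence $T_n\to\infty$ has a subsequence along which they converge weakly to some $g$, and necessarily $g\ge0$ and $\E[g]=1$. By \eqref{eq:half}, $\E[Fg]=\E[F]$ for every tuple count $F$. Hence the probability measure $g\,d\P$ satisfies \eqref{eq:def}, and $g=1$ almost surely by Lemma \ref{lem:unique}. As all subsequential limits agree, $\1_{\theta_TA}$ converges weakly to the constant $\P[A]$. Pairing with $\1_B$ proves the theorem. \qed

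\end{document}
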